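# Spin dependence of heavy pseudo-scalar and vector meson distribution amplitudes from QCD beyond leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate in QCD the first moments $\langle\xi\rangle$ of the leading-twist distribution amplitudes of the $B^{(*)}$, $B_s^{(*)}$ and $B_c^{(*)}$ mesons, without a model wave function. The one-loop results include the terms linear in the binding energy, of order $\alpha_s\bar\Lambda/m_b$ for heavy-light mesons and $\alpha_sv^2$ for $B_c^{(*)}$. For heavy-light mesons we also obtain all higher moments, and the large-$\beta_0$ series and $1/m_b^2$ terms of the first moment. A Dyson-Schwinger study found the universal pattern $\langle\xi\rangle_P<\langle\xi\rangle_\parallel<\langle\xi\rangle_\perp$. In the heavy-quark limit of QCD the first inequality holds at every scale, but the second holds only above a scale $\mu_*\ge e^{2/3}m_b$. At 2 GeV we estimate $\langle\xi\rangle_\perp/\langle\xi\rangle_\parallel\simeq0.94$ for all three vector mesons, against the Dyson-Schwinger values 1.02–1.04.

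## I. INTRODUCTION

Distribution amplitudes (DAs) are the hadronic input to hard exclusive processes [1]. A ground-state spin doublet has three DAs at leading twist: one for the pseudo-scalar meson ($P$), and two for the longitudinal ($\parallel$) and transverse ($\perp$) vector meson. Their differences show how the spin of a heavy quark affects its share of the momentum.

Xu [2] gave the first Dyson-Schwinger equation (DSE) predictions for the DAs of $B^*$, $B_s^*$ and $B_c^*$, following work on charmed vector mesons [3]. With $\xi=2x-1$ and $x$ the momentum fraction of the heavier quark, every flavor-asymmetric system in Ref. [2] obeys

$$\langle\xi\rangle_P<\langle\xi\rangle_\parallel<\langle\xi\rangle_\perp \tag{1}$$

at a stated scale of 2 GeV. That calculation uses a model interaction in rainbow-ladder truncation. Light-front quark models [4] offer another model description.

In QCD, the pseudo-scalar heavy-light DA has been matched onto heavy quark effective theory (HQET) at one loop and leading power [5]. The vector DAs have been matched in the peak region [6]. Recent lattice work relies on this leading-power factorization [7], and power corrections to the peak have been estimated from renormalons [8]. The tail of the static HQET DA is known with its first power correction [9,10]. For $B_c^{(*)}$, nonrelativistic QCD (NRQCD) gives the DAs at order $\alpha_sv^0$ [11,12] and $\alpha_s^0v^2$ [13], and Ref. [13] lists their first moments.

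In this work we go one order further in both expansions. To our knowledge, the following results are new:

- the $\alpha_s\bar\Lambda/m_b$ and $\alpha_sm_s/m_b$ terms of all moments of the three heavy-light DAs, Eqs. (18) and (23);
- the $\alpha_sv^2$ terms of the three $B_c^{(*)}$ first moments, Eq. (21);
- the large-$\beta_0$ and $1/m_b^2$ terms of the heavy-light first moments, Eqs. (A3) and (B3).

They allow us to determine when Eq. (1) holds and to estimate the corrections at physical masses. We assume only the standard HQET and NRQCD expansions of local operators.

Section II sets up the one-loop amplitude and its matrix elements. Section III gives the moments, the DAs and the spin ordering, and Sec. IV concludes. Two appendices treat the higher-order terms.

## II. FRAMEWORK

### A. Mellin moments and scale dependence

Consider a meson $H=Q\bar q$ with momentum $P=Mv$ and quark masses $m_1>m_2$. Let $u=1-x$, $\hat k=\gamma\cdot k$, $n^2=0$ and $n\cdot v=1$. For a polynomial $F$, the average $\langle F\rangle=\int_0^1du\,F(u)\phi(u)$ is defined by

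$$\langle F\rangle=\frac{\langle0|\bar q\,F(in\cdot\overleftarrow D/n\cdot P)\,G\,Q|H\rangle}{\langle0|\bar q\,G\,Q|H\rangle}. \tag{2}$$

We use the $\overline{\rm MS}$ scheme with $d=4-2\epsilon$ and anticommuting $\gamma_5$. As in Ref. [14], the Dirac structure enters through $\gamma^\alpha G\gamma_\alpha=2hG$:

| channel | $G$ | $h$ | $s\equiv h(\epsilon=0)$ |
|---|---|---|---|
| $P$ | $\hat n\gamma_5$ | $1-\epsilon$ | $1$ |
| $\parallel$ | $\hat n$ | $-1+\epsilon$ | $-1$ |
| $\perp$ | $\hat n\gamma_\perp$ | $-\epsilon$ | $0$ |

In each channel $\hat nG=G\hat n=0$ and $h^2/\epsilon=s^2(1/\epsilon-2)+O(\epsilon)$. We abbreviate

$$a=\frac{\alpha_sC_F}{4\pi},\qquad L_i=\ln\frac{\mu^2}{m_i^2},\qquad J=h+\frac{h^2}{\epsilon}.$$

The moment $\langle\xi\rangle=1-2\langle u\rangle$ is renormalized multiplicatively [1]:

$$\langle\xi\rangle_{\rm bare}=\Big[1-\frac{2a}{\epsilon}\Big(1+\frac{s^2}{3}\Big)\Big]\langle\xi\rangle. \tag{3}$$

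Chiral symmetry makes $\langle\xi\rangle_\parallel/\langle\xi\rangle_P$ scale independent to all orders. The other ratio grows with $\mu$. At leading logarithmic order,

$$\langle\xi\rangle_\perp/\langle\xi\rangle_\parallel\propto\alpha_s(\mu)^{-8/(9\beta_0)},\qquad\beta_0=11-\tfrac23n_f. \tag{4}$$

### B. One-loop amplitude

Take an on-shell quark and antiquark with momenta $p$ and $l$, and set $u_0=n\cdot l/n\cdot P$. Dirac matrices stand between their spinors. In Feynman gauge, gluon exchange between them gives

$$V[F]=-ig^2C_F\!\int\!\frac{d^dk}{(2\pi)^d}\frac{(2l^\alpha+\gamma^\alpha\hat k)\,G\,(\hat k\gamma_\alpha-2p_\alpha)}{k^2(k^2+2l\cdot k)(k^2-2p\cdot k)}\,F\Big(u_0+\frac{n\cdot k}{n\cdot P}\Big).$$

Introduce Feynman parameters $y,z\ge0$ with $Y=y+z\le1$, and shift $k$ by $K=yp-zl$. Powers of the shifted $n\cdot k$ drop out because $n^2=\hat nG=G\hat n=0$. With $\Delta=K^2$ and $\mathcal A=a\mu^{2\epsilon}e^{\gamma_E\epsilon}\Gamma(1+\epsilon)$,

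$$V[F]=\mathcal A\!\int\!dy\,dz\,F\big(y+(1-Y)u_0\big)\Big[\frac{2h^2}{\epsilon}\Delta^{-\epsilon}G-\Delta^{-1-\epsilon}N\Big], \tag{5}$$

$$N=-4p\cdot l\,G+2G\hat K\hat l-2\hat p\hat KG+2h\hat KG\hat K.$$

The Dirac equations reduce this to $N=N_0G+N_1\hat pG+N_2G\hat l+N_3\hat pG\hat l$, where

$$\begin{aligned}N_0&=-4(1-Y)p\cdot l-2ym_1^2-2zm_2^2+2hyz\,m_1m_2,\\ N_1&=2zm_2+2hy^2m_1,\qquad N_2=-2ym_1-2hz^2m_2,\qquad N_3=-2hyz.\end{aligned} \tag{6}$$

The two diagrams with a gluon emitted from the operator give, with $\bar y=1-y$,

$$W[F]=\frac{2\mathcal A}{\epsilon}G\!\int_0^1\!\frac{\bar y\,dy}{y^{1+2\epsilon}}\Big\{\frac{F(y+\bar yu_0)-F(u_0)}{m_1^{2\epsilon}}+\frac{F(\bar yu_0)-F(u_0)}{m_2^{2\epsilon}}\Big\}. \tag{7}$$

These are the diagrams of Refs. [11,12], kept at arbitrary on-shell momenta. Field renormalization cancels in Eq. (2).

### C. Hadronic matrix elements

The matching coefficients are given by the hard region [15], in which the integrands are expanded before integration. Define

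$$M_0=m_1+m_2,\quad x_i=\frac{m_i}{M_0},\quad\xi_0=x_1-x_2,\quad\delta=M-M_0,\quad b=\frac{\delta}{d-1}.$$

For $B_c^{(*)}$ we expand to first order in $\delta$, and both masses are pole masses. For heavy-light mesons we expand jointly to first order in $\delta$ and $m_2$. Then $m_1$ is the pole mass and $m_2$ is bare until we renormalize it. No operator containing the gluon field strength contributes at these orders, so two-quark matching is sufficient.

Let $\mathsf E[\Gamma]$ be the bare effective-theory matrix element of $\bar q\Gamma Q$, divided by that of $\bar qGQ$. Its leading term $\mathsf E_0$ obeys $\mathsf E_0[\Gamma\hat v]=-\mathsf E_0[\hat v\Gamma]=\mathsf E_0[\Gamma]$. Let $T$ denote components transverse to $v$. In both theories,

$$\begin{aligned}\mathsf E[v\cdot l\,\Gamma]&=(m_2+x_1\delta)\,\mathsf E[\Gamma],\\ \mathsf E[l_T^\mu\Gamma]&=b\,\big(x_1\mathsf E_0[\gamma_T^\mu\Gamma]+x_2\mathsf E_0[\Gamma\gamma_T^\mu]\big).\end{aligned} \tag{8}$$

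In HQET one may set $x_1=1$ and $x_2=0$ in Eq. (8). The first line then follows from the heavy-quark equation of motion. Spin symmetry fixes the form of the second line, and the light-quark equation fixes $b$ [11,16]. Insertions of the $1/m_1$ Lagrangian change only the overall normalization, which cancels.

In NRQCD the spinors carry factors $1-\hat l_T/(2m_i)$. Equation (8) follows by averaging over the directions of $l_T$ in $d-1$ dimensions and using $\delta=\mathbf l^2M_0/(2m_1m_2)$ [17].

Lorentz invariance and parity make the local quark-antiquark matrix element a combination of $\gamma_5$ and $\hat v\gamma_5$, or of $\hat\varepsilon$ and $\hat v\hat\varepsilon$. Each of these anticommutes with $\hat v$. Hence $\mathsf E[\hat vG\hat v]=-1$ and $\mathsf E[G\hat v]=-\mathsf E[\hat vG]\equiv R$.

To find $R$, evaluate $\mathsf E[G\hat l]$ once with the Dirac equation and once with Eq. (8):

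$$MR-m_1=(m_2+x_1\delta)R+x_1(2h+1)b+x_2\delta .$$

Thus $R=1+(2h+1)b/M_0$. Now use $\hat pG=(M\hat v+m_2)G$ and $G\hat l=G(M\hat v-m_1)$. With $\sigma=(d+2h)b$,

$$\mathsf E[\hat pG]=-m_1-\sigma,\quad\mathsf E[G\hat l]=m_2+\sigma,\quad\mathsf E[\hat pG\hat l]=-m_1m_2+M_0(\sigma-2\delta). \tag{9}$$

Contracting Eq. (8) with $n$ gives the tree-level mean

$$\bar u\equiv\mathsf E[u_0G]=x_2+d\,b\,\xi_0/M_0. \tag{10}$$

It also gives $\mathsf E[(u_0-\bar u)\Gamma]=0,\ 2x_1b,\ 2x_2b,\ 0$ for $\Gamma=G,\ \hat pG,\ G\hat l,\ \hat pG\hat l$, respectively.

Put $\kappa_\pm=ym_1\pm zm_2$. Then $p\cdot l=m_1m_2+M_0\delta$ and $\Delta=\kappa_-^2-2yzM_0\delta$, and Eq. (6) yields

$$\begin{aligned}-\mathsf E[N]&=2h\Delta+4(1-Y)p\cdot l+2M_0\kappa_++2\sigma\kappa_+(1+hY),\\ C\equiv\mathsf E[(u_0-\bar u)N]&=\frac{4b}{M_0}\big[h\kappa_+\kappa_--m_1m_2(y-z)\big].\end{aligned} \tag{11}$$

From here on $V$ and $W$ denote matrix elements. With $\tilde u=y+(1-Y)\bar u$,

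$$V[F]=\mathcal A\!\int\!dy\,dz\Big\{F(\tilde u)\Big[\frac{2h^2}{\epsilon}\Delta^{-\epsilon}-\frac{\mathsf E[N]}{\Delta^{1+\epsilon}}\Big]-\frac{(1-Y)F'(\tilde u)\,C}{\Delta^{1+\epsilon}}\Big\}, \tag{12}$$

$$\langle F\rangle_{\rm bare}=F(\bar u)+V[F]-F(\bar u)V[1]+W[F]. \tag{13}$$

Equations (12) and (13) hold for every polynomial $F$ in HQET, and for linear $F$ in NRQCD.

## III. RESULTS AND DISCUSSION

### A. Mellin moments

We write the renormalized first moment as

$$\langle u\rangle=\bar u+a\,(c_0+s\,c_1+s^2c_2), \tag{14}$$

so that $\langle\xi\rangle_\parallel-\langle\xi\rangle_P=4ac_1$ and $\langle\xi\rangle_\perp-\langle\xi\rangle_\parallel=2a(c_2-c_1)$.

**Heavy-light mesons.** Let $\bar\Lambda=M-m_1$ and $w=\bar\Lambda+b$, so that $\bar u=w/m_1$. In intermediate steps we set $m_1=1$. The second term of Eq. (7) is scaleless. Expanding Eq. (12) and integrating over $z$ gives

$$V[F]=\mathcal A\!\int_0^1\!\frac{dy}{y^{2\epsilon}}\Big\{F(y)\Big[2\bar y\Big(J+\frac1y\Big)+V_1\Big]+F'(y)\,\bar y^2\Big[w\Big(J+\frac1y\Big)-2hb\Big]\Big\}, \tag{15}$$

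$$V_1=\frac{(4+2\epsilon)\bar\Lambda\bar y^2+m_2(1-y^2)}{y^2}+\frac{2h(h+\epsilon)\bar\Lambda\bar y^2+\sigma[2\bar y+h(1-y^2)]}{y}. \tag{16}$$

For $F=u$ all integrals are beta functions. To the required order,

$$\begin{aligned}\frac{V[u]}{\mathcal A}={}&1-\frac{4\bar\Lambda+m_2+w}{2\epsilon}-7\bar\Lambda-\frac{m_2+3w}{2}+4b+s\Big(\frac{1+w}{3}+4b\Big)\\&+s^2\Big(\frac{1+w}{3\epsilon}+\frac{5w-1}{9}+\frac{2\bar\Lambda+4b}{3}\Big),\\ \frac{V[1]}{\mathcal A}={}&-\frac1\epsilon-2+s+s^2\Big(\frac1\epsilon+1\Big),\qquad\frac{W[u]}{\mathcal A}=(1-w)\Big(\frac1\epsilon+3\Big).\end{aligned} \tag{17}$$

Since $4\bar\Lambda=3w+m_2-2\epsilon b$, the poles in Eq. (13) add up to

$$\frac{\mathcal A}{\epsilon}\Big[(1-2w)\Big(1+\frac{s^2}{3}\Big)-m_2\Big].$$

Equation (3) removes the first term. The second cancels when $m_2^{\rm bare}=m_2(\mu)(1-3a/\epsilon)$ is inserted in the tree-level $w$, which leaves a finite piece $2am_2/3$. All poles therefore cancel.

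With $m_2=m_2(\mu)$, $w=(4\bar\Lambda-m_2)/3$ and $b=(\bar\Lambda-m_2)/3$, we obtain

$$\boxed{\begin{aligned}c_0&=\Big(1-\frac{2w+m_2}{m_1}\Big)L_1+4-\frac{26\bar\Lambda+2m_2}{3m_1},\\ c_1&=\frac13+\frac{4\bar\Lambda-10m_2}{9m_1},\\ c_2&=\frac13\Big(1-\frac{2w}{m_1}\Big)L_1-\frac19+\frac{14\bar\Lambda-8m_2}{27m_1}.\end{aligned}} \tag{18}$$

At this order the moments depend only on masses and $\alpha_s$.

**The $B_c$ doublet.** Set $M_0=1$ and define $\eta=\delta/M_0=O(v^2)$, $X=x_1x_2$ and $\ell=\ln(m_1/m_2)$. Substitute $y=Y(x_2+k)$ and $z=Y(x_1-k)$, with $-x_2\le k\le x_1$. Then $dy\,dz=Y\,dY\,dk$ and

$$\kappa_-=Yk,\qquad\kappa_+=Y(2X+k\xi_0),\qquad yz=Y^2(X+k\xi_0-k^2).$$

After the $Y$ integration, $V[u-\bar u]=V_a+V_b$, where $V_a$ collects the terms containing $h$:

$$V_a=\frac{\mathcal A}{3-2\epsilon}\!\int\!\frac{dk}{|k|^{2\epsilon}}\Big\{2J(k-db\xi_0)+4s^2\eta\,\frac{X+k\xi_0-k^2}{k}+\frac{4\eta}{3}s(3+s)\frac{2X+k\xi_0}{k}\Big\}, \tag{19}$$

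$$V_b=a\!\int\!dk\Big\{\frac{4X+k\xi_0}{k}+2\eta\Big[\frac{4X^2}{k^3}+\frac{2X\xi_0}{k^2}+\frac{4-10X}{3k}-\frac{\xi_0}{3}\Big]\Big\}. \tag{20}$$

Continuation in $\epsilon$ gives $\int dk\,k^{-j}=\ell,\ -1/X,\ \xi_0/(2X^2)$ for $j=1,2,3$. Equation (7) gives

$$W[u]=\mathcal A\Big(\frac1\epsilon+3\Big)\big[(1-\bar u)m_1^{-2\epsilon}-\bar u\,m_2^{-2\epsilon}\big].$$

The total pole is $a(1-2\bar u)(1+s^2/3)/\epsilon$, as Eq. (3) requires. With $\bar u=x_2+\frac43\xi_0\eta$, the result is

$$\boxed{\begin{aligned}c_0&=x_1L_1-x_2L_2+4\xi_0+4X\ell-\frac{2\eta}{3}\big[13\xi_0+2\xi_0(L_1+L_2)-(4-10X)\ell\big],\\ c_1&=\frac{\xi_0}{3}+\frac{4\eta}{9}(\xi_0+6X\ell),\\ c_2&=\frac{x_1^2L_1-x_2^2L_2}{3}-\frac{\xi_0}{9}+\frac{2\eta}{27}\big[7\xi_0+30X\ell-12\xi_0(x_1L_1+x_2L_2)\big].\end{aligned}} \tag{21}$$

The tree-level $v^2$ term is spin independent [13]. The $\eta$ terms in $c_1$ and $c_2$ are therefore the first relativistic corrections to the spin splittings.

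There are two further checks. At $\eta=0$, Eq. (21) reproduces the first moments of the DAs in Ref. [12]. For $m_2\ll m_1$, all logarithms of $m_2$ disappear on inserting $m_2^{\rm pole}=m_2(\mu)[1+a(4+3L_2)]$, and Eq. (18) is recovered.

### B. Distribution amplitudes

For heavy-light mesons, Eq. (15) determines all higher moments. Take $F(0)=F'(0)=0$ and add

$$W[F]=\frac{2\mathcal A}{\epsilon}\int_0^1\frac{\bar y\,dy}{y^{1+2\epsilon}}\big[F(y)+w\bar yF'(y)\big].$$

Operator renormalization replaces $y^{-2\epsilon}/\epsilon$ by $\mathcal L=L_1-2\ln y$. Integrating the $F'$ terms by parts produces no boundary terms. After renaming $y\to u$,

$$\langle u^j\rangle=2a\int_0^1du\,u^j(1-u)\,(t_0+s\,t_1+s^2t_2),\qquad j\ge2, \tag{22}$$

$$\boxed{\begin{aligned}t_0&=\frac{1+\mathcal L}{u}+\frac{w[(1+u)\mathcal L+4-2u]+m_2(1-u)}{m_1u^2},\\ t_1&=1+\frac{w+4b/u}{m_1},\\ t_2&=(\mathcal L-2)\Big(1+\frac{w}{m_1}\Big)+\frac{2}{m_1}\Big[b+\frac{w(1-u)}{u}\Big].\end{aligned}} \tag{23}$$

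Thus $2a(1-u)(t_0+st_1+s^2t_2)$ is the DA at next-to-leading power for $u\gg\bar\Lambda/m_1$. Its leading-power pseudo-scalar part is the tail of Ref. [5]. For small $u$ and $m_2=0$ it reduces to the HQET tail of Ref. [9].

For $\bar\Lambda>m_2$ we have $t_1>0$, so the longitudinal DA lies below the pseudo-scalar DA throughout the tail. Explicitly,

$$\langle u^j\rangle_P-\langle u^j\rangle_\parallel=\frac{4a}{j+1}\Big[\frac{1+w/m_1}{j+2}+\frac{4b}{j\,m_1}\Big],\qquad j\ge2. \tag{24}$$

Equation (24) has no tree-level $1/m_1^2$ correction. Such a term occurs only for $j=2$, where heavy-quark symmetry makes it spin independent.

### C. Spin ordering

Keep first the leading terms of Eq. (21). Their limit $x_2\to0$ is the heavy-light case:

$$\langle\xi\rangle_\parallel-\langle\xi\rangle_P=\frac43a\xi_0,\qquad\langle\xi\rangle_\perp-\langle\xi\rangle_\parallel=\frac43a\xi_0\ln\frac{\mu}{\mu_*}, \tag{25}$$

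$$\mu_*=e^{2/3}m_1\Big(\frac{m_1}{m_2}\Big)^{x_2^2/\xi_0}\ge e^{2/3}m_1 .$$

These terms are implicit in Ref. [12]. Equation (18) shows that they also govern relativistic heavy-light mesons, with no tree-level $\bar\Lambda/m_1$ splitting to compete with them. In the heavy-quark limit there are three regimes:

$$\begin{aligned}\mu<\mu_*/e:&\quad\langle\xi\rangle_\perp<\langle\xi\rangle_P<\langle\xi\rangle_\parallel,\\ \mu_*/e<\mu<\mu_*:&\quad\langle\xi\rangle_P<\langle\xi\rangle_\perp<\langle\xi\rangle_\parallel,\\ \mu>\mu_*:&\quad\langle\xi\rangle_P<\langle\xi\rangle_\parallel<\langle\xi\rangle_\perp.\end{aligned} \tag{26}$$

Equation (4) excludes further crossings at perturbative scales. Only the last regime agrees with Eq. (1). For a $b$ quark it begins at 9–11 GeV.

To assess physical masses, we add the terms derived in the appendices. For heavy-light mesons at $\mu=m_1$, with $\beta=\beta_0\alpha_s/4\pi$,

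$$\begin{aligned}\langle\xi\rangle_\parallel-\langle\xi\rangle_P&=\frac{4a}{3}\Big[1+\frac{4\bar\Lambda-10m_2}{3m_1}+\frac32\beta\Big]-\frac{\chi+\frac23\tau}{m_1^2},\\ \langle\xi\rangle_\perp-\langle\xi\rangle_\parallel&=-\frac{8a}{9}\Big[1-\frac{\bar\Lambda+11m_2}{6m_1}-\Big(\frac{\pi^2}{4}-\frac{73}{96}\Big)\beta\Big]+\frac{\tau}{m_1^2},\end{aligned} \tag{27}$$

$$\chi=\frac43(M_V^2-M_P^2)-\frac83b^2+\frac{8\lambda_E^2-20\lambda_H^2}{9},\qquad\tau=\frac32\rho-5b^2-\frac23(\lambda_H^2-\lambda_E^2).$$

Here $\lambda_{E,H}^2$ are the quark-gluon matrix elements of Ref. [16]. The parameter $\rho$ is defined by the expansion of the decay-constant ratio at zeroth order in $\alpha_s$,

$$f^\perp/f^\parallel=1-b/M_0+\rho/m_1^2. \tag{28}$$

Equation (27) omits two-loop terms not proportional to $\beta_0$, and terms of order $\alpha_s^2\Lambda/m_1$, $\alpha_s\Lambda^2/m_1^2$ and $\Lambda^3/m_1^3$.

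Table I evaluates these formulas with the following inputs:

- $m_b=4.8$ GeV, $m_c=1.5$ GeV, $m_s(m_b)=0.08$ GeV, $\alpha_s(m_b)=0.215$ and $n_f=4$;
- $\bar\Lambda=0.50$ GeV and $M_V^2-M_P^2=0.48$ GeV$^2$ for $B$, and 0.59 GeV and 0.52 GeV$^2$ for $B_s$;
- $\lambda_E^2=0.03$ GeV$^2$ and $\lambda_H^2=0.06$ GeV$^2$ [18].

**Table I.** Contributions to the spin splittings at $\mu=m_b$, with $\tau$ in GeV$^2$. A dash marks a term not calculated. The DSE values [2] are quoted at 2 GeV.

| splitting | system | $\alpha_s$ | $\alpha_s\times$ binding | $\beta_0\alpha_s^2$ | $1/m_b^2$ | DSE |
|---|---|---|---|---|---|---|
| $\parallel-P$ | $B$ | 0.030 | 0.004 | 0.007 | $-0.020-0.029\tau$ | 0.048 |
| | $B_s$ | 0.030 | 0.003 | 0.007 | $-0.022-0.029\tau$ | 0.035 |
| | $B_c$ | 0.016 | $0.073\eta$ | – | – | 0.031 |
| $\perp-\parallel$ | $B$ | −0.020 | 0.000 | 0.005 | $0.043\tau$ | 0.015 |
| | $B_s$ | −0.020 | 0.001 | 0.005 | $0.043\tau$ | 0.024 |
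| | $B_c$ | −0.013 | $-0.014\eta$ | – | – | 0.011 |

The first splitting has the DSE sign, but the hyperfine interaction works against it. For $B$ and $B_s$, the $1/m_b^2$ term cancels about half of the radiative effect at $\tau=0$. For $B_c$, a hyperfine splitting of 60 MeV inserted in $\bar u$ lowers it by 0.013. This is one of several $v^4$ effects, so the present order does not settle that sign for the physical $B_c$.

The second splitting compares two polarizations of one meson, and the hyperfine mass shift cancels. Our formulas give $\langle\xi\rangle_\parallel(m_b)\approx0.54$, 0.52 and 0.43 for $B^*$, $B_s^*$ and $B_c^*$, at $\tau=\eta=0$. These absolute values are rough, but they enter the ratio only weakly. With $\alpha_s(2\,{\rm GeV})=0.30$, Eq. (4) supplies a factor 0.965, and

$$\frac{\langle\xi\rangle_\perp}{\langle\xi\rangle_\parallel}\bigg|_{2\,\rm GeV}\simeq\begin{cases}0.94+0.08\,\tau/{\rm GeV}^2,&B^*,\ B_s^*,\\0.94,&B_c^*.\end{cases} \tag{29}$$

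The DSE ratios are 1.02, 1.04 and 1.03.

Restoring Eq. (1) for $B^*$ or $B_s^*$ would require $\tau\gtrsim0.8$ GeV$^2$, that is, $\rho\gtrsim0.6$ GeV$^2$. Equation (28) would then give $f^\perp/f^\parallel\approx1.2$ for $D_s^*$, whereas lattice QCD finds 0.92(4) [19]. This disfavors such a value. It is not a strict bound, because the expansion is less reliable for charm.

One possible source of the disagreement is the scale assignment. Reference [2] uses one renormalization constant for all moments of a given DA, while Eq. (3) requires a separate one for the first moment. Its results may therefore refer to a scale set by the integration cutoff, which could lie above $\mu_*$. We have not tested this explanation.

## IV. SUMMARY AND PERSPECTIVES

We have obtained the first moments of the DAs of $B^{(*)}$, $B_s^{(*)}$ and $B_c^{(*)}$ at one loop, to first order in the binding energy. For heavy-light mesons we have also obtained the full tails at next-to-leading power, the large-$\beta_0$ series and the $1/m_b^2$ terms.

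The ordering of Ref. [2] is not universal in QCD. In the heavy-quark limit, $\langle\xi\rangle_P<\langle\xi\rangle_\parallel$ holds at every scale, whereas $\langle\xi\rangle_\parallel<\langle\xi\rangle_\perp$ requires $\mu>\mu_*$. For $b$-flavored mesons at 2 GeV, the corrections we have calculated leave the second inequality reversed unless $\tau$ is unexpectedly large.

The shape of the peak remains nonperturbative and is not determined here. Precise lattice values of $f^\perp/f^\parallel$ at several heavy-quark masses would fix $\tau$. A DSE calculation with separately renormalized moments could test Eq. (26) directly.

## Appendix A: Large-$\beta_0$ terms

At leading power set $l=m_2=0$ and $\mu=m_1=1$. A chain of fermion loops raises the gluon denominator to the power $1+\nu$. Its longitudinal part drops out by gauge invariance. With $t=\epsilon+\nu$, the steps leading to Eqs. (5) and (7) give

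$$\begin{aligned}f(\epsilon,t)&=\frac{2\Gamma(1+t)}{\Gamma(1+\nu)}\int_0^1\!dy\,y^{-2t}\bar y^{1+\nu}\Big[\frac{1+(h+h^2/t)y}{1+\nu}+\frac1t\Big]\\&=\frac{2\Gamma(t)\Gamma(1-2t)}{\Gamma(3-t-\epsilon)}\Big[1+2t-\epsilon+\frac{h(t+h)(1-2t)}{3-t-\epsilon}\Big].\end{aligned} \tag{A1}$$

Define $D=6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)B(2-\epsilon,2-\epsilon)$ and $\mathcal F=t\,e^{\gamma_E\epsilon}D^{t/\epsilon-1}f$. The bare series is

$$\frac{C_F}{\beta_0}\sum_{j\ge1}\frac{\mathcal F(\epsilon,j\epsilon)}{j}\Big(\frac{\beta}{\epsilon+\beta}\Big)^j.$$

Its finite part has the standard form [14]

$$\langle u\rangle=\frac{C_F}{\beta_0}\Big[\int_{-\beta}^0\!d\epsilon\,\frac{\mathcal F(\epsilon,0)-\mathcal F(0,0)}{\epsilon}+\int_0^\infty\!dt\,e^{-t/\beta}\,\frac{\mathcal F(0,t)-\mathcal F(0,0)}{t}\Big]. \tag{A2}$$

The $\epsilon^2$ coefficient of $\mathcal F(\epsilon,0)$ is $-28/27$ for $s=\pm1$ and $-7/12$ for $s=0$. The $t^2$ coefficient of $\mathcal F(0,t)$ is

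$$\frac{431}{36}+\frac{\pi^2}{3}+\frac s2+s^2\Big(\frac{\pi^2}{9}-\frac7{108}\Big).$$

The two-loop term is therefore $a\beta k$, with

$$k_P=\frac{349}{27}+\frac{4\pi^2}{9},\qquad k_\parallel=\frac{322}{27}+\frac{4\pi^2}{9},\qquad k_\perp=\frac{883}{72}+\frac{\pi^2}{3}. \tag{A3}$$

Near $t=1/2$, $f(0,t)\simeq\frac{16}{3}/(1-2t)$ in all three channels. The relative pole-mass shift behaves as $4/(1-2t)$ in the same normalization. This renormalon thus cancels against the tree term $\frac43(M-m_1)/m_1$, and it is absent from both splittings.

At $t=1$ the residues for $P,\parallel,\perp$ are in the ratio $2:3:3$. The $\perp-\parallel$ splitting has its first infrared renormalon only at $t=3/2$.

## Appendix B: Terms of order $1/m_1^2$

We work at zeroth order in $\alpha_s$. Treat $l^\mu=P^\mu-iD^\mu$ as an operator and write $(\Gamma)=\langle0|\bar q\Gamma Q|H\rangle$. The Dirac equations read

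$$(\hat l\,\Gamma)=-m_2(\Gamma),\qquad(\Gamma\hat l)=M(\Gamma\hat v)-m_1(\Gamma).$$

Squaring both and subtracting gives

$$(v\cdot l\,\Gamma)=\mathcal E\,(\Gamma)+\frac{([\Gamma,S])}{2M},\qquad\mathcal E=\frac{M^2-m_1^2+m_2^2}{2M},\qquad S=\tfrac12\gamma_\mu\gamma_\nu[l^\mu,l^\nu]. \tag{B1}$$

Let $\mathcal E_P,\mathcal E_\parallel,\mathcal E_\perp$ denote $(v\cdot l\,\Gamma)/(\Gamma)$ for $\Gamma=\hat v\gamma_5,\ \gamma_T^\mu,\ \hat v\gamma_T^\mu$. Let $r=f^\perp/f^\parallel=-(\hat v\gamma_T^\mu)/(\gamma_T^\mu)$.

By rotational invariance, $(n\cdot l\,G)$ is the sum of a $v\cdot l$ term and one term with a spatial derivative. The Dirac equations for $\Gamma=\gamma_5,\ \hat v\gamma_T^\mu,\ \gamma_T^\mu$, respectively, fix the latter. The outcome is the set of operator relations of Braun and Lenz and of Ball and Zwicky [20], in the form

$$\begin{aligned}M\langle u\rangle_P&=\tfrac43\mathcal E_P-\frac{m_2M}{3M_0},\\ M\langle u\rangle_\parallel&=2\mathcal E_\parallel-\frac M2+\frac{(m_1-m_2)r}{2},\\ M\langle u\rangle_\perp&=\tfrac32\mathcal E_\perp-\frac M4+\frac{m_1-m_2}{4r}.\end{aligned} \tag{B2}$$

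The commutator in Eq. (B1) is needed only in the static limit. There $\mathsf E_0[[l^\mu,l^\nu]\Gamma]=\mathsf E_0[\Theta^{\mu\nu}\Gamma]$, with

$$\Theta^{\mu\nu}=\frac{\lambda_E^2}{3}(v^\mu\gamma_T^\nu-v^\nu\gamma_T^\mu)-\frac{\lambda_H^2}{6}[\gamma_T^\mu,\gamma_T^\nu].$$

This is the normalization of Ref. [16], in which the second moment of the static DA is $2\bar\Lambda^2+(2\lambda_E^2+\lambda_H^2)/3$ for $m_2=0$. Using $[\gamma^\mu,S]=2\gamma_\nu[l^\mu,l^\nu]$, we find

$$\mathcal E-\mathcal E_P=\frac{\lambda_E^2}{m_1},\qquad\mathcal E-\mathcal E_\parallel=\frac{\lambda_E^2+2\lambda_H^2}{3m_1},\qquad\mathcal E-\mathcal E_\perp=\frac{2(\lambda_E^2+\lambda_H^2)}{3m_1}.$$

Insert these and Eq. (28) into Eq. (B2), with $w$ and $b$ formed from each meson's own mass:

$$\begin{aligned}\langle u\rangle_P&=\frac{w_P}{M_P}-\frac{6b^2+5bm_2+\frac43\lambda_E^2}{m_1^2},\\ \frac{\langle u\rangle_\parallel+2\langle u\rangle_\perp}{3}&=\frac{w_V}{M_V}-\frac{\frac{22}{3}b^2+5bm_2+\frac19(8\lambda_E^2+10\lambda_H^2)}{m_1^2},\\ \langle u\rangle_\parallel-\langle u\rangle_\perp&=\frac{\tau}{2m_1^2}.\end{aligned} \tag{B3}$$

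The unknown $\rho$ cancels in the polarization average. Since $w_V-w_P\simeq2(M_V^2-M_P^2)/(3m_1)$, Eq. (B3) gives the power terms in Eq. (27).

The two appendices check each other. A single gluon contributes to $\Theta^{\mu\nu}$ only by attaching to the light line, which gives a structure proportional to $[\gamma^\mu,\gamma^\nu]$. The renormalon ambiguities of $\lambda_E^2$ and $\lambda_H^2$ are therefore equal. They enter the first two lines of Eq. (B3) in the ratio $2:3$, matching the residues of Eq. (A1) at $t=1$.

## References

1. G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22, 2157 (1980); A. V. Efremov and A. V. Radyushkin, Phys. Lett. B 94, 245 (1980).
2. Y.-Z. Xu, arXiv:2501.18085.
3. F. E. Serna, R. C. da Silveira and B. El-Bennich, Phys. Rev. D 106, L091504 (2022).
4. N. Dhiman, H. Dahiya, C.-R. Ji and H.-M. Choi, Phys. Rev. D 100, 014026 (2019); X.-N. Li, S. Xu and Q. Chang, arXiv:2603.21132.
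5. M. Beneke, G. Finauri, K. K. Vos and Y. Wei, arXiv:2305.06401.
6. Z.-F. Deng, W. Wang, Y.-B. Wei and J. Zeng, arXiv:2409.00632.
7. H.-F. Gao et al., arXiv:2604.25802.
8. C. Han et al., arXiv:2505.08611.
9. S. J. Lee and M. Neubert, Phys. Rev. D 72, 094028 (2005).
10. T. Feldmann, P. Lüghausen and N. Seitz, arXiv:2306.14686.
11. G. Bell and T. Feldmann, arXiv:0802.2221.
12. J. Xu and D. Yang, arXiv:1604.04441.
13. W. Wang, J. Xu, D. Yang and S. Zhao, arXiv:1706.06241.
14. D. J. Broadhurst and A. G. Grozin, Phys. Rev. D 52, 4082 (1995).
15. M. Beneke and V. A. Smirnov, Nucl. Phys. B 522, 321 (1998).
16. A. G. Grozin and M. Neubert, Phys. Rev. D 55, 272 (1997).
17. M. Gremm and A. Kapustin, Phys. Lett. B 407, 323 (1997).
18. T. Nishikawa and K. Tanaka, Nucl. Phys. B 879, 110 (2014).
19. Y. Chen et al. (χQCD Collaboration), arXiv:2008.05208.
20. V. M. Braun and A. Lenz, Phys. Rev. D 70, 074020 (2004); P. Ball and R. Zwicky, arXiv:hep-ph/0601086.
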